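\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newcommand{\N}{^{(N)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}

\title{\uppercase{A short proof of the infinite particle limit
of the stochastic ranking process}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hariya, Hattori, Hattori, Nagahata, Takeshima and Kobayashi found the almost
sure limit of the joint empirical distribution of intensity and position for
the stochastic ranking process with time dependent intensities.
We give a short proof of their theorem. The positions are the ranks of
independent random variables, so the convergence and the limit formula both
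follow from one law of large numbers and a change of variable.
A pathwise estimate then gives convergence uniformly in time, with no
equicontinuity assumption.
\end{abstract}

\section{Introduction.}

Write $\M$ for the set of Radon measures on $\Rp=[0,\infty)$ with the vague
topology. It is separable and metrizable. We fix a metric on $\M$, and give
the product of $\M$ and an interval the sum of the two metrics.

For each $N$, take atomless measures $\rho\N_1,\ldots,\rho\N_N\in\M$ and
independent Poisson random measures $\nu\N_1,\ldots,\nu\N_N$ with these
intensities. All are defined on one probability space, with arbitrary
dependence between different values of $N$.
The atoms of $\nu\N_i$ are the \emph{jump times} of particle $i$.
We discard the null event that some jump time is $0$ or that two jump times
of the same system coincide.

The $N$ particles occupy the ranks $1,\ldots,N$, initially in a given
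non-random order. At each of its jump times a particle moves to rank $1$, and
the particles which were ahead of it move back by one.
The resulting right continuous ranks $X\N_i(t)$ form the
\emph{stochastic ranking process}. Put
\[
Y\N_i(t)=\frac{X\N_i(t)-1}{N},\qquad
\mu\N_t=\frac1N\sum_{i=1}^N\delta_{(\rho\N_i,\,Y\N_i(t))}.
\]
The second marginal of $\mu\N_t$ is uniform on $\{0,1/N,\ldots,1-1/N\}$.
Hence any weak limit $\mu_t$ of these measures on $\M\times[0,1)$ satisfies
\begin{equation}\label{e:leb}
\mu_t(\M\times[y,1))=1-y,\qquad 0\le y<1.
\end{equation}

Following Hariya et al.\ \cite{H6}, we assume that for a probability measure
$\mu_0$ on $\M\times[0,1)$,
\begin{equation}\label{e:A1}
\mu\N_0\to\mu_0\quad\mbox{weakly}.
\end{equation}
Let $\Lambda\N$ and $\Lambda$ be the first marginals of $\mu\N_0$ and $\mu_0$,
and let $\lambda\N_{s,t}$ and $\lambda_{s,t}$ be their images under
$\rho\mapsto\rho((s,t])$. The second assumption of \cite{H6} is
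\begin{equation}\label{e:A2}
\lambda\N_{s,t}\to\lambda_{s,t}\quad\mbox{weakly, for all }0\le s\le t.
\end{equation}
The limit is expressed through the functions
\begin{align*}
y_A(a,t)&=1-\int_\M e^{-\rho((t-a,t])}\,\Lambda(d\rho),&&0\le a\le t,\\
y_B(z,t)&=1-\int_\M e^{-\rho((0,t])}\,\mu_0(d\rho\times[z,1)),&&0\le z<1,
\end{align*}
their common value $y_C(t)=y_A(t,t)=y_B(0,t)$, and
\begin{align*}
t_0(y,t)&=\inf\{a\in[0,t]\;;\ y_A(a,t)\ge y\},&&0\le y\le y_C(t),\\
\hat y(y,t)&=\inf\{z\in[0,1)\;;\ y_B(z,t)\ge y\},&&y_C(t)\le y<1.
\end{align*}
The main theorem of \cite{H6} is the following.

\begin{theorem}[{\cite[Theorem 1.3]{H6}}]\label{t:main}
Assume \eqref{e:A1} and \eqref{e:A2}. Let $t>0$, with $t_0(\cdot,t)$ an
inverse of $y_A(\cdot,t)$ in the sense that
\begin{equation}\label{e:inv}
y_A(t_0(y,t),t)=y,\qquad 0\le y\le y_C(t).
\end{equation}
Then, almost surely, $\mu\N_t$ converges weakly to a non-random probability
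measure $\mu_t$ on $\M\times[0,1)$, and
\begin{equation}\label{e:formula}
\mu_t(d\rho\times[y,1))=
\begin{cases}
e^{-\rho((t-t_0(y,t),t])}\,\Lambda(d\rho),&0\le y\le y_C(t),\\
e^{-\rho((0,t])}\,\mu_0(d\rho\times[\hat y(y,t),1)),&y_C(t)\le y<1.
\end{cases}
\end{equation}
\end{theorem}

Condition \eqref{e:inv} is not listed separately in \cite{H6}: the statement
there introduces $t_0$ as the inverse function of $y_A$, and the proof uses
\eqref{e:inv}, treating it as a consequence of the assumptions.
Displaying it costs no generality, because \emph{the conclusion implies it}.
To see this, take total masses in the first line of \eqref{e:formula} and use
\eqref{e:leb}. It does have to be displayed, since the Appendix shows that
\eqref{e:A1} and \eqref{e:A2} alone do not even ensure convergence.

The function $y_A(\cdot,t)$ is non-decreasing and left continuous, runs from
$0$ to $y_C(t)$, and has at $a\in[0,t)$ the jump
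$\int e^{-\rho((t-a,t])}(1-e^{-\rho(\{t-a\})})\,\Lambda(d\rho)$.
So \eqref{e:inv} is equivalent to the continuity of $y_A(\cdot,t)$, and also to
\begin{equation}\label{e:noatom}
\Lambda(\{\rho\;;\ \rho(\{s\})>0\})=0\quad\mbox{for each }s\in(0,t].
\end{equation}
Strict monotonicity is not required.

For constant jump rates, convergence in probability was proved by
K.~Hattori and T.~Hattori \cite{HH}. The proof in \cite{H6} develops their
method and has five lemmas. Two of them reduce the problem to test functions
$g(\rho)\one_{[y,1)}$, by an embedding in a sequence space and an
approximation by step functions. The other three compare the resulting sums of
dependent variables with sums of independent ones, each treating
$y\le y_C(t)$ and $y\ge y_C(t)$ separately.
Later, Nagahata \cite{Nag} obtained the motion of tagged particles.
Hattori and Kusuoka \cite{HK} and Hattori \cite{Hat} allowed the rates to
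depend on position, using respectively submartingale inequalities and an
auxiliary process with Gronwall estimates. These last two papers require
$C^1$ intensity densities and stronger convergence of the initial data, so
they do not contain Theorem~\ref{t:main}.

We attach to each particle a single number, its \emph{age}. The ages are
independent, and the position of a particle is exactly the empirical
distribution function of the ages, evaluated at its own age.
We take the limit of the empirical distribution of intensity and
\emph{age}, and change the variable to position only afterwards.
Thus no special test functions have to be constructed, no dependent indicators
have to be replaced by independent ones, and the two regions differ only in
the explicit form of one function. The limit $\mu_t$ is obtained as an image
measure, which also settles its existence.

The ingredients are known. Describing a move-to-front list by the last request
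times is classical; see Fill and Holst \cite{FH} and Barrera and Fontbona
\cite[Proposition 2.1]{BF}. The closest precedent is
\cite[\S2 and \S3.2]{Hat}, where initial and boundary points are put in one
total order, and an identity equivalent to \eqref{e:rank} below appears in
terms of characteristic curves. Replacing ranks by values of the limiting
distribution function is a standard device of rank statistics, and the last
step of Lemma~\ref{l:lln} is a form of the argument for Varadarajan's theorem
on empirical measures \cite{Var}. Our contribution is the proof assembled from
these ideas. No result on ranking processes is used in it.

Section~\ref{s:proof} contains the whole proof of Theorem~\ref{t:main}.
Section~\ref{s:unif} deduces convergence uniform in time.
The Appendix gives the example concerning \eqref{e:inv}.

\section{Proof of Theorem~\ref{t:main}.}\label{s:proof}

We use the following textbook facts.
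\begin{enumerate}
\item[(a)]
For probability measures on a metric space, weak convergence $P_n\to P$ is
equivalent to $\int f\,dP_n\to\int f\,dP$ for all bounded uniformly continuous
$f$, and to $\liminf P_n(G)\ge P(G)$ for all open $G$. It implies
$\int h\,dP_n\to\int h\,dP$ for every bounded Borel $h$ which is continuous
$P$-almost everywhere \cite[\S2]{Bil}.
\item[(b)]
For probability measures on an interval, convergence of the distribution
functions off a countable set implies weak convergence. Weak convergence to an
atomless limit implies uniform convergence of the distribution functions
(P\'olya's theorem \cite{Pol}).
\item[(c)]
For a bounded interval $I\subset\Rp$, the map $\rho\mapsto\rho(I)$ is Borel on
$\M$, and is continuous at each $\rho$ which does not charge the boundary of
$I$ relative to $\Rp$ \cite[\S30]{Bau}.
\item[(d)]
The average of $N$ independent $[0,1]$-valued random variables differs from
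its mean by more than $\epsilon$ with probability at most
$2e^{-2N\epsilon^2}$ \cite{Hoe}.
\end{enumerate}

Fix $t>0$ and put $J=[0,t+1)$. Define the \emph{age} $K\N_i\in J$ of particle
$i$ by
\[
K\N_i=
\begin{cases}
t-\tau,&\mbox{if $\tau$ is the last jump time of $i$ in $(0,t]$},\\
t+Y\N_i(0),&\mbox{if $i$ does not jump in $(0,t]$}.
\end{cases}
\]
In effect, the initial order is attributed to fictitious jumps at the times
$-Y\N_i(0)$. Of two particles, the one which jumped more recently is ahead,
and if neither has jumped they are in their initial order. So $j$ is ahead of
$i$ at time $t$ if and only if $K\N_j<K\N_i$, which means that
\begin{equation}\label{e:rank}
Y\N_i(t)=F\N(K\N_i),\qquad F\N(a):=\frac1N\,\#\{j\;;\ K\N_j<a\}.
\end{equation}

Since $K\N_i$ depends only on $\nu\N_i$, the $N$ ages are independent.
A Poisson random measure with intensity $\rho$ has no point in $I$ with
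probability $e^{-\rho(I)}$. Hence the age of a particle with intensity $\rho$
and initial position $z$ has the law $Q_{\rho,z}$ given by
\begin{equation}\label{e:Q}
Q_{\rho,z}([a,t+1))=
\begin{cases}
e^{-\rho((t-a,t])},&0\le a\le t,\\
e^{-\rho((0,t])}\,\one_{z\ge a-t},&t\le a<t+1.
\end{cases}
\end{equation}
For every $(\rho,z)\in\M\times[0,1)$, even if $\rho$ has atoms, the right hand
side is left continuous in $a$ and decreases from $1$ to $0$. It is also Borel
in $(\rho,z)$, so \eqref{e:Q} defines a probability kernel. On $\M\times J$ put
\[
m\N=\frac1N\sum_{i=1}^N\delta_{(\rho\N_i,\,K\N_i)},\qquad
m(d\rho\times da)=\int_{z\in[0,1)}Q_{\rho,z}(da)\,\mu_0(d\rho\times dz).
\]

\begin{lemma}\label{l:lln}
Almost surely, $m\N\to m$ weakly.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Lemma~\ref{l:lln}]
By \eqref{e:Q},
\begin{equation}\label{e:mtail}
m(d\rho\times[a,t+1))=
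\begin{cases}
e^{-\rho((t-a,t])}\,\Lambda(d\rho),&0\le a\le t,\\
e^{-\rho((0,t])}\,\mu_0(d\rho\times[a-t,1)),&t\le a<t+1.
\end{cases}
\end{equation}
So the distribution function $F(a)=m(\M\times[0,a))$ equals $y_A(a,t)$ for
$a\le t$ and $y_B(a-t,t)$ for $a\ge t$. The first piece is continuous by
\eqref{e:inv}. The second is Lipschitz and less than $1$, by \eqref{e:leb} for
$\mu_0$. Thus $\Phi(\rho,a)=(\rho,F(a))$ maps $\M\times J$ continuously into
$\M\times[0,1)$. Define
\[
\mu_t=m\circ\Phi^{-1}.
\]
On the event that $m\N\to m$, (b) gives $F\N\to F$ uniformly. On this event,
\eqref{e:rank} shows that for every bounded uniformly continuous $f$,
\[
\int f\,d\mu\N_t=\int f(\rho,F\N(a))\,m\N(d\rho\times da)
=\int f\circ\Phi\,dm\N+o(1)\to\int f\,d\mu_t.
\]
This proves the convergence.

If $F(a)=y$, then $\M\times[a,t+1)\subset\Phi^{-1}(\M\times[y,1))$. Both sets
have $m$-measure $1-y$, the first by the definition of $F$ and the second by
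\eqref{e:leb}. Therefore
\[
\mu_t(d\rho\times[y,1))=m(d\rho\times[a,t+1)).
\]
As $F$ is continuous, $F(a)=y$ holds with $a=t_0(y,t)$ if $y\le y_C(t)$, and
with $a=t+\hat y(y,t)$ if $y\ge y_C(t)$. With these values, \eqref{e:mtail}
becomes \eqref{e:formula}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lln}]
\emph{End points.}
We first check that $\rho(\{0,t\})=0$ for $\Lambda$-almost every $\rho$.
For the point $t$ this is in \eqref{e:noatom}. By (c),
$\rho\mapsto\rho([0,t])$ is then continuous $\Lambda$-almost everywhere.
Using (a) with $\rho\N_i(\{0\})=0$, and then \eqref{e:A2}, we get
\[
\int e^{-\rho([0,t])}\,\Lambda(d\rho)
=\lim_{N\to\infty}\int e^{-\rho((0,t])}\,\Lambda\N(d\rho)
=\int e^{-\rho((0,t])}\,\Lambda(d\rho),
\]
which settles the point $0$.

\emph{Means.}
Let $f$ be bounded and uniformly continuous on $\M\times J$, and put
$h(\rho,z)=\int f(\rho,a)\,Q_{\rho,z}(da)$.
Suppose that $(\rho_n,z_n)\to(\rho,z)$ and $\rho(\{0,t\})=0$. By (c), the tails
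\eqref{e:Q} of $Q_{\rho_n,z_n}$ converge to those of $Q_{\rho,z}$, except
possibly when $t-a$ is an atom of $\rho$ or $a=t+z$. So
$Q_{\rho_n,z_n}\to Q_{\rho,z}$ weakly, by (b). Since also
$f(\rho_n,\cdot)\to f(\rho,\cdot)$ uniformly, $h(\rho_n,z_n)\to h(\rho,z)$.
Thus $h$ is continuous $\mu_0$-almost everywhere, and \eqref{e:A1} and (a) give
\[
\EE\int f\,dm\N=\int h\,d\mu\N_0\to\int h\,d\mu_0=\int f\,dm.
\]
That is, the mean measures $\EE\,m\N$ converge weakly to $m$.

\emph{Fluctuations.}
Let $\mathcal G$ be a countable base of $\M\times J$ which is closed under
finite unions. By (d) and the Borel--Cantelli lemma, almost surely
$m\N(G)-\EE\,m\N(G)\to0$ for all $G\in\mathcal G$. On this event,
$\liminf m\N(G)\ge m(G)$ for all $G\in\mathcal G$, by (a). Every open set is an
increasing union of members of $\mathcal G$, so the inequality extends to all
open sets. By (a) again, $m\N\to m$.
\end{proof}

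\section{Convergence uniform in time.}\label{s:unif}

Let $\pi$ be the Prokhorov metric for probability measures on $\M\times[0,1)$.
Thus $\pi(\mu,\mu')$ is the infimum of those $\epsilon>0$ for which
$\mu(A)\le\mu'(A^\epsilon)+\epsilon$ and $\mu'(A)\le\mu(A^\epsilon)+\epsilon$
for all Borel sets $A$, where $A^\epsilon$ is the $\epsilon$-neighborhood of
$A$. It metrizes weak convergence \cite[\S6]{Bil}.

\begin{theorem}\label{t:unif}
Suppose that the assumptions of Theorem~\ref{t:main} hold for $t=T$. Then
$t\mapsto\mu_t$ is continuous on $[0,T]$, and almost surely
\[
\lim_{N\to\infty}\ \sup_{0\le t\le T}\pi(\mu\N_t,\mu_t)=0.
\]
\end{theorem}

Uniform convergence on $[0,T]$ to a continuous limit does not depend on the
choice of a compatible metric. Hence Theorem~\ref{t:unif} contains the
assertion on $\mu\N_t$ in \cite[Theorem 4.1]{H6}, which is proved there by
martingale estimates under several equicontinuity assumptions.
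One of those assumptions makes $s\mapsto\rho((0,s])$ continuous on $[0,T]$ for
every $\rho$ in the support of $\Lambda$, and so implies \eqref{e:noatom}.

\begin{proof}
By \eqref{e:noatom}, Theorem~\ref{t:main} applies at every $t\in(0,T]$.
For $0\le s\le t\le T$, let $D\N(s,t)$ be the fraction of the particles which
jump in $(s,t]$. For $s<t$ this is $F\N(t-s)$ of Section~\ref{s:proof}, so
almost surely
\[
D\N(s,t)\to D(s,t):=1-\int e^{-\rho((s,t])}\,\Lambda(d\rho).
\]
By \eqref{e:noatom} and dominated convergence, $D$ is continuous on the compact
triangle $0\le s\le t\le T$. It vanishes on the diagonal.

A particle which does not jump in $(s,t]$ overtakes no other particle, and is
overtaken only by particles which do jump. So all but a fraction $D\N(s,t)$ of
the particles move by at most $D\N(s,t)$. This gives the first of the
inequalities
\[
\pi(\mu\N_s,\mu\N_t)\le D\N(s,t),\qquad \pi(\mu_s,\mu_t)\le D(s,t).
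\]
The second follows on letting $N\to\infty$, and shows that $\mu_t$ is
continuous in $t$.

Put $s_k=kT/n$. For $s_k\le t\le s_{k+1}$,
\[
\pi(\mu\N_t,\mu_t)\le
D\N(s_k,s_{k+1})+\pi(\mu\N_{s_k},\mu_{s_k})+D(s_k,s_{k+1}).
\]
Hence, almost surely, for every $n$,
\[
\limsup_{N\to\infty}\ \sup_{0\le t\le T}\pi(\mu\N_t,\mu_t)
\le2\max_{0\le k<n}D(s_k,s_{k+1}).
\]
The right hand side tends to $0$ as $n\to\infty$, by uniform continuity of $D$.
\end{proof}

\appendix
\section{Remark on the inverse function condition.}

Atomless intensities can concentrate at one instant in the limit. The order of
the jumps near that instant is then not recorded by $\mu_0$, and convergence
can fail.

For $N\ge2$ let $X\N_i(0)=i$. Put $c_i=1$ for odd $i$ and $c_i=2$ for even $i$.
Let $\rho\N_i$ be the mass $c_i$ spread uniformly over $(1-1/N,1]$ if $i+N$ is
even, and over $(1-2/N,1-1/N]$ otherwise. Then \eqref{e:A1} holds with
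\[
\mu_0(d\rho\times dy)
=\tfrac12(\delta_{\delta_1}+\delta_{2\delta_1})(d\rho)\,dy.
\]
So does \eqref{e:A2}, because for fixed $s\le t$ and large $N$ we have
$\rho\N_i((s,t])=c_i\,\delta_1((s,t])$ for all $i$.

Let $t\ge1$. The particles with $i+N$ even which have jumped by time $t$ are
ahead of all the others. Since $(1-e^{-1})/2>1/4$, (d) and the Borel--Cantelli
lemma show that, almost surely, they fill all the positions in $[0,1/4)$ for
large $N$. Take a bounded continuous $g$ on $\M$ with $g(\delta_1)=0$ and
$g(2\delta_1)=1$. Then
\[
\int g(\rho)\,\max\{\tfrac14-y,0\}\,\mu\N_t(d\rho\times dy)
\]
tends to $0$ along odd $N$ and to $1/32$ along even $N$. Thus, almost surely,
$\mu\N_t$ has no weak limit, and \eqref{e:inv} cannot be removed from
Theorem~\ref{t:main}.

\end{document}
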